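\documentclass[11pt,leqno]{amsart}

\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}

\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\nm}{\mathfrak{n}^-}
\newcommand{\hL}{\widehat{L}}

\title[Completely reducible tensor products]{A uniform proof of the reduction theorem for completely reducible tensor products of simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a simple, simply connected algebraic group $G$ in characteristic $p>0$ and two simple $G$-modules with $p$-restricted highest weights. J.~Gruber proved that if their tensor product is completely reducible over the Frobenius kernel $G_1$, then it is a direct sum of simple $G$-modules with $p$-restricted highest weights. This reduces the question of complete reducibility for tensor products of two arbitrary simple modules to the $p$-restricted case. His proof treats several root systems and primes separately and relies in part on computer calculations. We give a short proof, the same for all types and all primes, which uses only the classical theorems of Curtis and Steinberg and the weights of the adjoint module.
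\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$ and $G$ is a simple, simply connected algebraic group over $k$, with first Frobenius kernel $G_1$. To each weight $\lambda$ in the set $X^+$ of dominant weights belongs a simple $G$-module $L(\lambda)$. Two classical theorems single out the subset $X_1\subseteq X^+$ of $p$-restricted weights. By a theorem of C.~W.~Curtis, the modules $L(\lambda)$ with $\lambda\in X_1$ restrict to the simple $G_1$-modules. By a theorem of R.~Steinberg, every simple $G$-module is a tensor product of Frobenius twists of these modules.

One would therefore like to decide whether $L(\lambda)\otimes L(\mu)$ is completely reducible by looking at one $p$-adic digit of $\lambda$ and $\mu$ at a time. The obstacle is that a tensor product of two $p$-restricted simple modules can have composition factors that are not $p$-restricted. J.~Gruber overcame it in \cite{Gruber}, whose main results are the following three theorems.

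\begin{thmalph}\label{thm:A}
For $\lambda,\mu\in X_1$ with $L(\lambda)\otimes L(\mu)$ completely reducible, every composition factor of $L(\lambda)\otimes L(\mu)$ has its highest weight in $X_1$.
\end{thmalph}

\begin{thmalph}\label{thm:B}
For $\lambda,\mu\in X_1$, complete reducibility of $L(\lambda)\otimes L(\mu)$ over $G$ is equivalent to complete reducibility over $G_1$.
\end{thmalph}

\begin{thmalph}\label{thm:C}
Suppose that $\lambda=\sum_{i=0}^m p^i\lambda_i$ and $\mu=\sum_{i=0}^m p^i\mu_i$, where $\lambda_i,\mu_i\in X_1$. The $G$-module $L(\lambda)\otimes L(\mu)$ is completely reducible precisely when each of the $G$-modules $L(\lambda_i)\otimes L(\mu_i)$, $0\leq i\leq m$, is completely reducible.
\end{thmalph}

The purpose of this note is to give a short proof of all three theorems, with no condition on $p$ or on the root system.

Earlier work on complete reducibility of tensor products includes that of J.-P.~Serre \cite{Serre} and of J.~Brundan and A.~Kleshchev \cite{BKsocle,BKtranslation}. In particular, \cite[Theorem~B]{BKsocle} implies Theorem~\ref{thm:A} when $\langle\lambda,\alpha_0^\vee\rangle<p$, where $\alpha_0$ is the highest root. To our knowledge, the only previous proof of the full statements is the one in \cite{Gruber}; the later classifications of G.~Mancini \cite{Mancini} and of Gruber and Mancini \cite{GruberMancini} quote them from there. That proof computes with weakly maximal vectors, meaning weight vectors killed by the positive root vectors of the Lie algebra. Its general argument leaves out type $\mathrm{G}_2$ and, for $p=2$, the types $\mathrm{B}_n$, $\mathrm{C}_n$ and $\mathrm{F}_4$, which are then settled one by one. Altogether it draws on the Donkin--Mathieu theorem on good filtrations, on results of Andersen, Brundan--Kleshchev, Serre and Suprunenko, on computations in GAP, and on a classification of the completely reducible tensor products in type $\mathrm{A}_n$ for $p=2$. We need none of these, and we do not reprove the classification.

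Our method is as follows. If $V=L(\lambda)\otimes L(\mu)$ is completely reducible over $G_1$, then it is a direct sum of simple $G_1T$-modules, where $T$ is a maximal torus. Suppose that some summands have highest weight outside $X_1$, and take such a weight $\delta$ that is maximal. If $\delta\neq\lambda+\mu$, we let the Lie algebra $\g$ of $G$ act on just one of the two tensor factors. This exhibits the summand as a quotient of $\g\otimes L(\nu)$, with $\nu\in X_1$ and $\nu>\delta$. A weight lemma then produces a weight of $\g$ below the lowest root, which is absurd. The same lemma rules out $\delta=\lambda+\mu$.

Two ingredients come from earlier work. The weight lemma (Lemma~\ref{lem:weight}) is a version for quotients of the weakly maximal vector argument of Brundan and Kleshchev; see the proof of \cite[Theorem~3.3]{BKsocle} and also \cite[Lemma~3.4]{Gruber}. We claim no novelty for it. The idea of acting on a single tensor factor in a maximal counterexample is taken from \cite[Propositions~3.3 and~3.10]{Gruber}, where one root vector is applied to one weakly maximal vector. The new step is to treat this action as a homomorphism $\g\otimes V\to V$ and to apply the weight lemma to $\g\otimes L(\nu)$. Only the weights of $\g$ enter, and not its structure constants, so small primes need no special attention.

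Section~\ref{sec:prelim} fixes notation and states the results that we quote. Section~\ref{sec:quotients} contains the weight lemma. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:C} is deduced in Section~\ref{sec:reduction}.

\section{Preliminaries}\label{sec:prelim}

Everything in this section is standard, and our general reference is \cite{Jantzen}. All modules are rational and finite-dimensional.

\subsection{Notation}

Fix a maximal torus $T$ of $G$, with character group $X$, root system $\Phi$ and Weyl group $W$. Choose a base $\Delta$, with positive roots $\Phi^+$ and highest root $\alpha_0$. The reflection in $\alpha\in\Phi$ is $s_\alpha(\gamma)=\gamma-\langle\gamma,\alpha^\vee\rangle\alpha$, and $\gamma\leq\delta$ means that $\delta-\gamma$ is a (possibly empty) sum of positive roots. We put
\[ X_1=\{\lambda\in X\mid 0\leq\langle\lambda,\alpha^\vee\rangle<p\text{ for all }\alpha\in\Delta\}. \]
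Since $G$ is simply connected, every $\delta\in X$ has a unique expression
\[ \delta=\delta^0+p\delta^1\qquad\text{with }\delta^0\in X_1\text{ and }\delta^1\in X. \]
We keep this notation throughout. Note that $\delta\in X_1$ if and only if $\delta^1=0$.

The $\gamma$-weight space of a $T$-module $M$ is written $M_\gamma$. The set of weights of a $G$-module is stable under $W$. As all weights of $L(\lambda)$ are $\leq\lambda$, applying $s_\alpha$ shows that, for $\alpha\in\Delta$,
\begin{equation}\label{eq:string}
L(\lambda)_{\lambda-r\alpha}=0\qquad\text{whenever }r>\langle\lambda,\alpha^\vee\rangle.
\end{equation}
The conjugates of $T$ generate $G$, so $G$ acts trivially on any $G$-module that has no non-zero weight.

Let $\g$ be the Lie algebra of $G$, regarded as a $G$-module by the adjoint action, and let $\nm=\bigoplus_{\beta\in\Phi^+}\g_{-\beta}$. The weights of $\g$ are $0$ and the roots, so they are all $\geq-\alpha_0$. For every $G$-module $M$, the action map $\g\otimes M\to M$ is a homomorphism of $G$-modules.

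\subsection{The Frobenius kernel}

We write $M^{[1]}$ for the pullback of a $G$-module $M$ along the standard Frobenius endomorphism of $G$. This endomorphism is surjective with kernel $G_1$. Hence $M^{[1]}$ has the same submodules as $M$, and $G_1$ acts trivially on it. Modules for $G_1$ are the same as restricted $\g$-modules \cite[I.9.6]{Jantzen}. We quote two theorems, from \cite{Curtis} and \cite{Steinberg}; see also \cite[II.3.10 and II.3.15--17]{Jantzen}.

\begin{Theorem}[Curtis]\label{thm:Curtis}
The modules $L(\nu)$ with $\nu\in X_1$ are simple and pairwise non-isomorphic over $G_1$, and every simple $G_1$-module is isomorphic to one of them.
\end{Theorem}

\begin{Theorem}[Steinberg]\label{thm:Steinberg}
For $\nu\in X_1$ and $\gamma\in X^+$, one has $L(\nu+p\gamma)\cong L(\nu)\otimes L(\gamma)^{[1]}$.
\end{Theorem}

Together, these imply that a completely reducible $G$-module is completely reducible over $G_1$. Next, let $\nu\in X_1$ and let $v_\nu$ span $L(\nu)_\nu$. By Theorem~\ref{thm:Curtis}, $v_\nu$ generates $L(\nu)$ over $\g$, so the Poincar\'e--Birkhoff--Witt theorem gives
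\begin{equation}\label{eq:span}
L(\nu)=\mathrm{span}_k\{x_1\cdots x_r v_\nu\mid r\geq0,\ x_1,\dots,x_r\in\nm\}.
\end{equation}

The characters of $T$ that are trivial on $T\cap G_1$ are the elements of $pX$. For $G$-modules $M$ and $N$, the space $\Hom_{G_1}(M,N)$ is a $G$-submodule of $\Hom_k(M,N)$, because $G_1$ is normal in $G$. Its weights lie in $pX$, because $G_1$ acts trivially on it.

We also use the subgroup scheme $G_1T$; see \cite[Chapter~II.9]{Jantzen}. A homomorphism of $G_1T$-modules is a linear map that commutes with $\g$ and preserves weights. Each element $p\gamma$ of $pX$ defines a one-dimensional $G_1T$-module $k_{p\gamma}$ on which $G_1$ acts trivially. For $\delta\in X$, we set
\[ \hL(\delta)=L(\delta^0)\otimes k_{p\delta^1}. \]
Thus $\hL(\delta)$ is the simple $\g$-module $L(\delta^0)$ with all weights shifted by $p\delta^1$. Its highest weight is $\delta$, and for $\delta\in X_1$ it is the restriction of $L(\delta)$ to $G_1T$.

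\section{Simple quotients of tensor products}\label{sec:quotients}

We keep track of the simple $G_1T$-quotients of a $G$-module by their highest weights.

\begin{Definition}
For a $G$-module $M$, let $S(M)=\{\delta\in X\mid\Hom_{G_1T}(M,\hL(\delta))\neq0\}$.
\end{Definition}

A non-zero homomorphism to $\hL(\delta)$ is surjective. Every element of $S(M)$ is therefore a weight of $M$, and $S(M)$ is finite.

\begin{Lemma}\label{lem:S}
Let $M$ be a $G$-module.
\begin{enumerate}
\item If $\delta\in S(M)$ and $\alpha\in\Phi$, then $S(M)$ contains
\[ \delta^0+p\,s_\alpha(\delta^1)=\delta-p\langle\delta^1,\alpha^\vee\rangle\alpha. \]
\item Suppose that $M$ is completely reducible over $G_1$. Then, as a $G_1T$-module, $M$ is a direct sum of modules $\hL(\delta)$ with $\delta\in S(M)$. If in addition $S(M)\subseteq X_1$, then $M$ is a direct sum of simple $G$-modules with highest weights in $X_1$.
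\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The space $\Hom_{G_1T}(M,\hL(\delta))$ is the $(-p\delta^1)$-weight space of the $G$-module $\Hom_{G_1}(M,L(\delta^0))$, and the set of weights of this module is stable under $s_\alpha$.

(2) For $\nu\in X_1$, put $H_\nu=\Hom_{G_1}(L(\nu),M)$. The evaluation map
\[ \bigoplus_{\nu\in X_1}L(\nu)\otimes H_\nu\longrightarrow M \]
is a homomorphism of $G$-modules, and it is bijective by Theorem~\ref{thm:Curtis} and Schur's lemma. Choose a basis of weight vectors in each $H_\nu$. A basis vector of weight $p\gamma$ contributes a $G_1T$-summand $\hL(\nu+p\gamma)$, and projection onto this summand shows that $\nu+p\gamma\in S(M)$. If $S(M)\subseteq X_1$, then only $\gamma=0$ occurs, so $G$ acts trivially on every $H_\nu$.
\end{proof}

The following is the weight lemma mentioned in the introduction.

\begin{Lemma}\label{lem:weight}
Let $M$ be a $G$-module, let $\nu\in X_1$ and let $\delta\in S(M\otimes L(\nu))$. Then
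\[ \delta-\nu-p\langle\delta^1,\alpha^\vee\rangle\alpha \]
is a weight of $M$ for every $\alpha\in\Phi$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:S}(1), it is enough to show that $\eta-\nu$ is a weight of $M$ for every $\eta\in S(M\otimes L(\nu))$. Compose a $G_1T$-surjection $M\otimes L(\nu)\to\hL(\eta)$ with the projection onto the highest weight space. This gives a non-zero, weight-preserving map
\[ \ell\colon M\otimes L(\nu)\longrightarrow\hL(\eta)_\eta. \]
All weights of $\nm\hL(\eta)$ are $<\eta$, so $\ell$ vanishes on $\nm(M\otimes L(\nu))$. In other words,
\[ \ell(m\otimes xv)=-\ell(xm\otimes v)\qquad\text{for all }x\in\nm,\ m\in M,\ v\in L(\nu). \]
If $\ell$ vanished on $M\otimes v_\nu$, then repeated use of this identity and \eqref{eq:span} would give $\ell=0$. Hence $\ell(m\otimes v_\nu)\neq0$ for some weight vector $m\in M$, and $m$ has weight $\eta-\nu$.
\end{proof}

\section{Complete reducibility for \texorpdfstring{$p$}{p}-restricted weights}\label{sec:main}

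Theorems~\ref{thm:A} and~\ref{thm:B} both follow from the next statement.

\begin{Theorem}\label{thm:main}
Let $\lambda,\mu\in X_1$ and suppose that $V=L(\lambda)\otimes L(\mu)$ is completely reducible over $G_1$. Then $V$ is a direct sum of simple $G$-modules with highest weights in $X_1$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:S}(2), it suffices to prove that $S(V)\subseteq X_1$. Assume the contrary, and let $\delta$ be a maximal element of the finite set $S(V)\setminus X_1$. Then $\delta^1\neq0$. Moreover, $\delta^1$ is dominant: if $\langle\delta^1,\alpha^\vee\rangle<0$ for some $\alpha\in\Delta$, then $\delta^0+p\,s_\alpha(\delta^1)$ would be a larger element of $S(V)\setminus X_1$, by Lemma~\ref{lem:S}(1).

\smallskip
\emph{Step 1: $\delta\neq\lambda+\mu$.}
Choose $\alpha\in\Delta$ with $\langle\delta^1,\alpha^\vee\rangle\geq1$. If $\delta=\lambda+\mu$, then Lemma~\ref{lem:weight}, with $M=L(\lambda)$ and $\nu=\mu$, shows that $\lambda-p\langle\delta^1,\alpha^\vee\rangle\alpha$ is a weight of $L(\lambda)$. This contradicts \eqref{eq:string}, because $\langle\lambda,\alpha^\vee\rangle<p$.

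\smallskip
\emph{Step 2: $\delta\in S(\g\otimes L(\nu))$ for some $\nu\in X_1$ with $\nu>\delta$.}
The actions of $\g$ on the two tensor factors define homomorphisms of $G$-modules $a_1,a_2\colon\g\otimes V\to V$, where
\[ a_1(x\otimes u\otimes v)=xu\otimes v\qquad\text{and}\qquad a_2(x\otimes u\otimes v)=u\otimes xv. \]
By \eqref{eq:span}, we have $L(\lambda)=kv_\lambda+\nm L(\lambda)$ and $L(\mu)=kv_\mu+\nm L(\mu)$, and therefore
\[ V=k(v_\lambda\otimes v_\mu)+a_1(\nm\otimes V)+a_2(\nm\otimes V). \]
Using Lemma~\ref{lem:S}(2), write $V=\bigoplus_j U_j$ for $G_1T$-submodules $U_j\cong\hL(\nu_j)$ with $\nu_j\in S(V)$. Since $\delta\neq\lambda+\mu$, taking $\delta$-weight spaces in the last display gives
\[ V_\delta=\sum_{i,j}a_i\big((\nm\otimes U_j)_\delta\big). \]
Let $\pi\colon V\to\hL(\delta)$ be a $G_1T$-surjection. As $\pi(V_\delta)\neq0$, there are $i$ and $j$ such that $\pi\circ a_i$ is non-zero on $(\nm\otimes U_j)_\delta$. Put $\nu=\nu_j$. All weights of $\nm\otimes U_j$ are $<\nu$, so $\delta<\nu$, and the maximality of $\delta$ forces $\nu\in X_1$. Thus $U_j\cong L(\nu)$ over $G_1T$, and the restriction of $\pi\circ a_i$ to $\g\otimes U_j$ yields a non-zero $G_1T$-homomorphism $\g\otimes L(\nu)\to\hL(\delta)$.

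\smallskip
\emph{Step 3: the contradiction.}
By Step~2 and Lemma~\ref{lem:weight}, with $M=\g$ and $\alpha=\alpha_0$, the element
\[ \chi=(\delta-\nu)-p\langle\delta^1,\alpha_0^\vee\rangle\alpha_0 \]
is a weight of $\g$. We have $\langle\delta^1,\alpha_0^\vee\rangle\geq1$, because $\delta^1$ is dominant and non-zero and every simple root occurs in $\alpha_0$. As $\delta-\nu<0$, it follows that $\chi<-\alpha_0$. But all weights of $\g$ are $\geq-\alpha_0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
If $L(\lambda)\otimes L(\mu)$ is completely reducible over $G$, then it is completely reducible over $G_1$, as noted after Theorem~\ref{thm:Steinberg}. If it is completely reducible over $G_1$, then by Theorem~\ref{thm:main} it is completely reducible over $G$ and its composition factors have highest weights in $X_1$.
\end{proof}

\begin{Remark}
Only Step~1 depends on there being two tensor factors. With one map $a_i$ for each factor, the proof of Theorem~\ref{thm:main} applies to $L(\lambda_1)\otimes\dots\otimes L(\lambda_r)$ for all $\lambda_1,\dots,\lambda_r\in X_1$ whose sum lies in $X_1$, since Step~1 is then automatic. The condition on the sum cannot simply be dropped. For $G=\mathrm{SL}_2$ and $p=2$, the module $L(1)^{\otimes3}$ has the composition factor $L(3)$. It is nevertheless completely reducible over $G_1$, because all its $G_1$-composition factors are isomorphic to the Steinberg module $L(1)$, which is projective over $G_1$.
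\end{Remark}

\section{Reduction to \texorpdfstring{$p$}{p}-restricted weights}\label{sec:reduction}

The deduction of Theorem~\ref{thm:C} is essentially that of \cite[Section~9]{Gruber}. The next lemma is a variant of \cite[Lemma~9.1]{Gruber}, whose proof is credited there to S.~Donkin.

\begin{Lemma}\label{lem:twist}
Let $\nu\in X_1$ and let $N$ be a $G$-module. Then $L(\nu)\otimes N^{[1]}$ is completely reducible if and only if $N$ is.
\end{Lemma}

\begin{proof}
If $N$ is completely reducible, then so is $L(\nu)\otimes N^{[1]}$, by Theorem~\ref{thm:Steinberg}. For the converse, consider the additive functor $\Hom_{G_1}(L(\nu),-)$ from $G$-modules to $G$-modules. Let $\eta\in X_1$ and let $M$ be a $G$-module. By Theorem~\ref{thm:Curtis} and Schur's lemma, the functor sends $L(\eta)\otimes M^{[1]}$ to $M^{[1]}$ if $\eta=\nu$, and to zero otherwise. By Theorem~\ref{thm:Steinberg}, it thus sends each simple $G$-module to a simple module or to zero. So if $L(\nu)\otimes N^{[1]}$ is completely reducible, then its image $N^{[1]}$ is completely reducible, and hence so is $N$.
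\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We use induction on $m$, the case $m=0$ being trivial. For $m>0$, write $\lambda=\lambda_0+p\lambda'$ and $\mu=\mu_0+p\mu'$, and put $V=L(\lambda_0)\otimes L(\mu_0)$ and $N=L(\lambda')\otimes L(\mu')$. Theorem~\ref{thm:Steinberg} gives
\[ L(\lambda)\otimes L(\mu)\cong V\otimes N^{[1]}. \]
By the induction hypothesis for $N$, it suffices to show that $V\otimes N^{[1]}$ is completely reducible if and only if both $V$ and $N$ are.

Over $G_1$, the module $V\otimes N^{[1]}$ is a direct sum of $\dim N\geq1$ copies of $V$. Each of the two conditions therefore implies that $V$ is completely reducible over $G_1$, and we may assume that this is the case. By Theorem~\ref{thm:main}, we then have $V\cong\bigoplus_j L(\nu_j)$ as a $G$-module, with all $\nu_j\in X_1$. In particular, $V$ is completely reducible. By Lemma~\ref{lem:twist}, the module
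\[ V\otimes N^{[1]}\cong\bigoplus_j L(\nu_j)\otimes N^{[1]} \]
is completely reducible if and only if $N$ is.
\end{proof}

\end{document}
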